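# Discrete series without cancellations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cellini, Möseneder Frajria and Papi showed that the $K$-spectrum of a compatible discrete series can be computed without an alternating sum. For groups of Hermitian type we remove the compatibility hypothesis: the multiplicity of any $K$-type in any discrete series is the cardinality of an explicit set of Lakshmibai–Seshadri paths. For all other groups we give a uniform path rule for the compatible discrete series. Both rules come from an expansion in Demazure atoms valid in every affine spherical variety. This expansion also yields a positive branching rule for all equal rank symmetric pairs.

## Introduction

Blattner's formula gives the $K$-types of a discrete series as an alternating sum. In [CMP], developing ideas of Kostant, Cellini, Möseneder Frajria and Papi study the *compatible* discrete series and show that for these the signs can be removed. We ask whether they can always be removed, and we prove that this is so for every group of Hermitian type.

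Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be an equal rank Cartan decomposition of a complex simple Lie algebra, and let $\pi_\lambda$ be the discrete series with Harish-Chandra parameter $\lambda$ (the notation is listed after this introduction). Let $\mathfrak v$ be the sum of the noncompact root spaces which are positive for $\lambda$, and let $\nu$ be the highest weight of the minimal $K$-type. By [HS],
$$[\pi_\lambda:V(\mu)]=\sum_{w\in W_K}\epsilon(w)\,\mathcal Q\big(w(\mu+\rho_c)-\rho_c-\nu\big),\tag{1}$$
where $\mathcal Q$ is the partition function of the roots of $\mathfrak v$.

The series $\pi_\lambda$ is compatible if $[[\mathfrak v,\mathfrak v],\mathfrak v]=0$. For a fixed infinitesimal character there are $|Cent(G)|$ compatible series [CMP, Theorem 2.6]. This means $p+q$ out of $\binom{p+q}{p}$ for $SU(p,q)$, two out of $2^n$ for $Sp(2n,\mathbb R)$, and two out of $56$ for $E_{7(-25)}$. For them, [CMP, Theorem 2.8] states that
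$$[\pi_\lambda:V(\mu)]=\dim\operatorname{Hom}_M\big(V_M(\mu),\,S(\mathfrak v)\otimes V_M(\nu)\big),\tag{2}$$
where $M$ is the Levi subgroup generated by the compact simple roots. The $M$-module $S(\mathfrak v)$ then has to be decomposed case by case.

The compatible series are the small discrete series of [GW]. The sign-free formulas of [S], [OW] and [Er] also concern compatible series. For general $\lambda$ there are generating functions [WZ], residue algorithms [BV], and expressions as indices on reduced spaces [Pa], [HSY]. Knutson [Kn] found positive formulas for $SL(3,\mathbb R)$. To our knowledge, no positive rule was known for all the discrete series of $SU(p,q)$, or of $Sp(2n,\mathbb R)$, in arbitrary rank.

The paper has three sections. The first concerns Littelmann's paths. Its outcome is a cancellation-free rule for a product of two sums of Demazure atoms and a dominant monomial (Proposition 1.4).

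In the second section we consider an affine space $\mathfrak a$ which is closed and Borel stable in an affine spherical variety. We prove that the dual of $\mathbb C[\mathfrak a]$ has character
$$\sum_{a\in\Lambda(\mathfrak a)}A_a ,$$
a multiplicity free sum of Demazure atoms (Theorem 2.1). The set $\Lambda(\mathfrak a)$ records which extremal weight functions restrict to nonzero perfect powers on $\mathfrak a$. For rectangular matrices this is a form of the nonsymmetric Cauchy identity of Lascoux [La] and of its extensions in [FKM], [KM]. The closest general result is Brion's work on multiplicity free orbit closures [Br2]. The extraction of roots is what allows us to go beyond that case; it is needed already for $Sp(2n,\mathbb R)$.

The third section contains the applications. In the Hermitian case $\mathfrak v=\mathfrak a^+\oplus\mathfrak a^-$, where $\mathfrak a^+\subset\mathfrak p^+$ is the abelian ideal attached to $\pi_\lambda$ in [CMP]. Littelmann's rule decomposes $V(\kappa)\otimes V(\nu)\otimes V(\kappa')$ by counting dominant paths $\kappa+\sigma*\eta$. We attach two weights $\ell(\kappa,\sigma)$ and $r(\sigma,\eta)$ to such a path. Our main result, Theorem 3.1, is that for **every** $\lambda$ and $\mu$
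$$[\pi_\lambda:V(\mu)]=\#\left\{(\kappa,\sigma,\eta)\ \middle|\ \begin{array}{l}\kappa+\sigma*\eta\text{ is dominant and ends at }\mu,\\ \ell(\kappa,\sigma)\in\Lambda(\mathfrak a^+),\ \ r(\sigma,\eta)\in\Lambda(\mathfrak a^-)\end{array}\right\}.$$
For arbitrary $\mathfrak g$, including the exceptional algebras, we then turn (2) into a count of paths (Theorem 3.3). We also obtain a positive rule for the restriction of finite dimensional representations from $G$ to $K$ (Theorem 3.4).

We do not obtain a positive rule for the non-compatible discrete series of non-Hermitian groups. That case remains open.

## Notation

| | |
|---|---|
| $\mathfrak g,\ G$ | complex simple Lie algebra, and its simply connected group |
| $\mathfrak g=\mathfrak k\oplus\mathfrak p$ | Cartan decomposition, with $\mathfrak k$ of full rank and $\mathfrak p\neq0$ |
| $K\supset B_K\supset T$ | connected complex group of $\mathfrak k$, Borel subgroup, maximal torus |
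| $W_K,\ \rho_c$ | Weyl group of $K$, half sum of its positive roots |
| $\lambda$ | regular integral weight of $G$, dominant for $K$ |
| $B_\lambda,\ \mathfrak n_\lambda,\ \rho_\lambda$ | Borel subgroup of $G$ defined by $\lambda$, its nilradical, half sum of its roots |
| $\mathfrak v$ | $\mathfrak n_\lambda\cap\mathfrak p$ |
| $\langle\mathfrak a\rangle$ | sum of the weights of a $T$-module $\mathfrak a$ |
| $\pi_\lambda$ | discrete series of the real form, with minimal $K$-type $\lambda-\rho_\lambda+\langle\mathfrak v\rangle$ |

In §§1–2 we work with an arbitrary connected complex reductive group $\mathsf G$, with Borel subgroup $\mathsf B\supset T$ and Weyl group $\mathsf W$. Its simple roots, simple reflections and minimal parabolic subgroups are $\alpha_i$, $s_i$, $\mathsf P_i$. The roots of $\mathsf B$ are positive, and $\rho$ is their half sum.

The dominant conjugate of a weight $a$ is $a^+$, and $V(\kappa)$ is the irreducible module of highest weight $\kappa$. The Demazure module $V_a\subset V(a^+)$ is the $\mathsf B$-module generated by a vector $v_a$ of weight $a$.

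Infinite sums $f=\sum f_ae^a$ are always supported in finitely many translates of $\mathbb N\Psi$. Here $\Psi$ is a fixed finite set of weights which contains the positive roots and lies in an open half space.

## §1 Paths and Demazure atoms

Let $I$ be a set of simple roots and $\mu$ an $I$-dominant weight. Set
$$[f:\mu]_I=\sum_{w\in\mathsf W_I}\epsilon(w)\,f_{w(\mu+\rho)-\rho}.$$
We omit $I$ when it consists of all simple roots. By Weyl's formula,
$$[f:\mu]=\text{constant term of }\ f\cdot\operatorname{ch}V(\mu)^*\prod_{\alpha>0}(1-e^\alpha).\tag{1.1}$$
Moreover, if $N$ is a module for the Levi subgroup of type $I$, then $[e^\kappa\operatorname{ch}N:\mu]_I$ is the multiplicity of its simple module $V_I(\mu)$ in $V_I(\kappa)\otimes N$.

For finite sums put $\partial_if=(f-s_if)/(e^{\alpha_i}-1)$. Both $f+\partial_if$ and $e^\rho\partial_if$ are $s_i$-invariant, and $\partial_i$ is linear over the invariants. Hence $[\partial_if:\mu]=0$. It follows that $[f(g+\partial_ig):\mu]=[(f+\partial_if)(g+\partial_ig):\mu]$, which is symmetric in $f$ and $g$. Therefore
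$$[f\,\partial_ig:\mu]=[g\,\partial_if:\mu].\tag{1.2}$$

Let $\mathcal P(\kappa)$ be the finite set of Lakshmibai–Seshadri (LS) paths of shape $\kappa$, and let $\sigma_\kappa$ be the straight path to $\kappa$. The initial direction of $\sigma\in\mathcal P(\kappa)$ is $\operatorname{in}(\sigma)\in\mathsf W\kappa$. A path is *dominant* if it stays in the closed dominant chamber. The character of a set of paths is $\sum e^{\sigma(1)}$. The *Demazure atom* of a weight $a$ is
$$A_a=\operatorname{ch}\{\sigma\in\mathcal P(a^+)\mid\operatorname{in}(\sigma)=a\}.$$
We write $\sigma*\eta$ for concatenation, and $h_i(t)=(\sigma(t),\alpha_i^\vee)$. We shall use the following facts.

**Proposition A** [Li1], [Li2].

1. *The successive directions of a path in $\mathcal P(\kappa)$ decrease in the Bruhat order of $\mathsf W\kappa$, whose minimum is $\kappa$. In particular $A_a=e^a+{}$terms $e^c$ with $c-a$ a nonempty sum of positive roots.*
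2. *The root operators for $\alpha_i$ partition $\mathcal P(\kappa)$ and $\mathcal P(\nu)*\mathcal P(\kappa)$ into strings $\sigma^0,\dots,\sigma^n$, where $n=(\sigma^0(1),\alpha_i^\vee)$. The path $\sigma^k$ ends at $\sigma^0(1)-k\alpha_i$ and has $\min h_i=-k$. The path $\sigma^{k+1}$ agrees with $\sigma^k$ up to the last time at which this minimum is attained; just after that time its direction is reflected by $s_i$. On a concatenation, an operator acts on one of the two factors.*
3. *Each connected component of $\mathcal P(\nu)*\mathcal P(\kappa)$ contains exactly one dominant path. It has the form $\sigma_\nu*\eta'$, and it is reached by applying raising operators as long as possible.*
4. *$\operatorname{ch}V_c$ is the sum of the $A_{c'}$ with $c'\le c$ in the Bruhat order. Moreover $\partial_i\operatorname{ch}V_c$ equals $\operatorname{ch}V_{s_ic}-\operatorname{ch}V_c$ if $(c,\alpha_i)>0$, and $0$ otherwise.*

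We call $\sigma^0$ the *head* of a string and $\{\sigma^1,\dots,\sigma^n\}$ its *tail*. A set of paths has the *string property* if each tail is either contained in it or disjoint from it.

The mechanism of the next lemma is familiar from [PR], [LLM], [Jo].

**Lemma 1.1.** *Let $\mathcal C$ be a finite union of connected components of sets $\mathcal P(\nu)*\mathcal P(\kappa)$, with $\nu$ fixed. For $c\in\mathsf W\nu$ put $\mathcal C_c=\{\sigma*\eta\in\mathcal C\mid\operatorname{in}(\sigma)=c\}$.*

1. *$\mathcal C_c$ has the string property.*
2. *$\partial_i\operatorname{ch}\mathcal C_c$ equals $\operatorname{ch}\mathcal C_{s_ic}$ if $(c,\alpha_i)>0$, and $0$ if $(c,\alpha_i)=0$.*

*Proof.* For $\nu=0$ this is clear, so let $\nu\ne0$. By Proposition A (2), the initial direction can change along a string only at the first step. It changes exactly when the head has $h_i>0$ on $(0,1]$. In that case it passes from some $c$ with $(c,\alpha_i)>0$ to $s_ic$. This proves (1).

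A head never has an initial direction which is negative on $\alpha_i$. So, if $(c,\alpha_i)\ge0$, the set $\mathcal C_c$ is a disjoint union of entire strings and of heads of strings along which the direction changes. The latter occur only if $(c,\alpha_i)>0$, and then their tails make up $\mathcal C_{s_ic}$. Finally, $\partial_i$ kills the character of a string and sends the character of a head to that of its tail. ∎

Take the second factor to be constant. We see that the set defining $A_a$ has the string property, and that
$$A_a=\partial_{i_1}\cdots\partial_{i_l}\,e^{a^+}\tag{1.3}$$
for every reduced word $s_{i_1}\cdots s_{i_l}$ of the shortest $w$ with $wa^+=a$.

The next argument is the one behind Littelmann's tensor product rule.

**Lemma 1.2.** *Let $\mathcal X$ be a finite set of LS paths, or of concatenations of two LS paths, with the string property. If $\kappa$ is $I$-dominant, then $[e^\kappa\operatorname{ch}\mathcal X:\mu]_I$ is the number of $\sigma\in\mathcal X$ such that $\kappa+\sigma$ is $I$-dominant and ends at $\mu$.*

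*Proof.* Suppose that $\kappa+\sigma$ is not $I$-dominant. The minima of the $h_i$ are integers, so there is a first time $t$ at which $(\kappa+\sigma(t),\alpha_i^\vee)=-1$ for some $\alpha_i\in I$. Take the least such $i$, and put $k_0=(\kappa,\alpha_i^\vee)+1$. In its $\alpha_i$-string, $\sigma=\sigma^k$ with $k\ge k_0\geq1$.

The paths $\sigma^{k_0},\dots,\sigma^n$ all lie in $\mathcal X$. They agree on $[0,t]$ by Proposition A (2), so they all give the same pair $(t,i)$. Thus the paths for which $\kappa+\sigma$ is not $I$-dominant are partitioned into such segments of strings.

On a segment, $(\kappa+\sigma^j(1)+\rho,\alpha_i^\vee)=k_0+n-2j$. Hence the set of weights $\kappa+\sigma^j(1)+\rho$ is $s_i$-stable, and the segment contributes $0$. Each remaining path contributes $1$ if it ends at $\mu$, and $0$ otherwise. ∎

We also need the character form of a duality due to van der Kallen [vdK].

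**Lemma 1.3.** *Every $f$ has a unique expansion $f=\sum c_aA_a$, and $c_a=[f\cdot\operatorname{ch}V_{-a}:0]$.*

*Proof.* Existence and uniqueness follow from Proposition A (1). It remains to prove $[A_a\operatorname{ch}V_{-b}:0]=\delta_{ab}$. We argue by induction on the length of the word in (1.3).

Let $a$ be dominant, and put $\xi=(-b)^+$. By Lemma 1.2, the number of $\eta\in\mathcal P(\xi)$ such that $a+\eta$ is dominant and ends at $0$ is $\dim (V(a)\otimes V(\xi))^{\mathsf G}$. So there is no such path unless $-a\in\mathsf W\xi$, and then the only one is the straight path to $-a$. As $-a$ is the maximum of its orbit, this path is counted in $\operatorname{ch}V_{-b}$ only when $b=a$. Lemma 1.2 gives the claim.

Otherwise write $a=s_ia'$ with $(a',\alpha_i)>0$. By (1.2), we must compute $[A_{a'}\,\partial_i\operatorname{ch}V_{-b}:0]$. If $(b,\alpha_i)\ge0$, it vanishes, and $b\neq a$. If $(b,\alpha_i)<0$, it equals $\delta_{a',s_ib}-\delta_{a',b}=\delta_{ab}$. ∎

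**Definition.** Let $\sigma\in\mathcal P(\nu)$, and let $u_\sigma$ be the shortest element of $\mathsf W$ with $u_\sigma\nu=\operatorname{in}(\sigma)$. For a dominant weight $\kappa$ and an LS path $\eta$, set
$$\ell(\kappa,\sigma)=u_\sigma^{-1}\kappa,\qquad r(\sigma,\eta)=\operatorname{in}(\eta'),$$
where $\sigma_\nu*\eta'$ is the dominant path in the component of $\sigma*\eta$.

**Proposition 1.4.** *Let $\nu$ be dominant. Let $\Lambda$ be a finite set of weights which is $s_i$-stable whenever $(\nu,\alpha_i)=0$. For any weight $a$, with $\kappa=a^+$, the integer*
$$\Big[e^\nu A_a\sum_{b\in\Lambda}A_b:\mu\Big]$$
*is the number of pairs $(\sigma,\eta)$, with $\sigma\in\mathcal P(\nu)$ and $\eta$ an LS path, such that*

* *$\kappa+\sigma*\eta$ is dominant and ends at $\mu$;*
* *$\ell(\kappa,\sigma)=a$ and $r(\sigma,\eta)\in\Lambda$.*

*Proof.* Let $\mathcal C$ be the set of all $\sigma*\eta$ with $r(\sigma,\eta)\in\Lambda$. It is a finite union of connected components. We first show that
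$$\operatorname{ch}\mathcal C_\nu=e^\nu\sum_{b\in\Lambda}A_b.\tag{1.4}$$
The only path of $\mathcal P(\nu)$ with initial direction $\nu$ is $\sigma_\nu$. Suppose that the raising operator for $\alpha_i$ is defined on $\sigma_\nu*\eta$. Then it acts on $\eta$, and $\eta=\eta^k$ in its own string, with $k>(\nu,\alpha_i^\vee)$.

If $(\nu,\alpha_i)>0$, then $\eta^{k-1}$ is still in the tail, so the initial direction of $\eta$ is unchanged. If $(\nu,\alpha_i)=0$, it changes at most by $s_i$. Hence $r(\sigma_\nu,\eta)\in\Lambda$ if and only if $\operatorname{in}(\eta)\in\Lambda$. This proves (1.4).

Let $w=s_{i_1}\cdots s_{i_l}$ be the shortest element with $w\kappa=a$. By (1.2), (1.3) and (1.4), the integer to be computed is
$$[e^\kappa\,\partial_{i_l}\cdots\partial_{i_1}\operatorname{ch}\mathcal C_\nu:\mu].$$
If $w^{-1}$ is not the shortest element of $w^{-1}\mathsf W_\nu$, we may choose the word so that $s_{i_1}$ fixes $\nu$. The integer is then $0$ by Lemma 1.1. If $w^{-1}$ is the shortest element, Lemma 1.1 turns it into $[e^\kappa\operatorname{ch}\mathcal C_{w^{-1}\nu}:\mu]$. In both cases, by Lemma 1.2, it counts the $\sigma*\eta\in\mathcal C$ with $u_\sigma=w^{-1}$ for which $\kappa+\sigma*\eta$ is dominant and ends at $\mu$.

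It remains to see that, when $\kappa+\sigma$ is dominant, $u_\sigma=w^{-1}$ is equivalent to $u_\sigma^{-1}\kappa=a$. If $s_iu_\sigma<u_\sigma$, then $(\operatorname{in}(\sigma),\alpha_i)<0$, which forces $(\kappa,\alpha_i)>0$. So $u_\sigma^{-1}$ is the shortest element of $u_\sigma^{-1}\mathsf W_\kappa$, and the equivalence follows. ∎

## §2 Borel stable subspaces of spherical varieties

Let $E$ be an affine spherical $\mathsf G$-variety, so that
$$\mathbb C[E]=\bigoplus_{\kappa\in\Gamma}V(\kappa)^*$$
for a monoid $\Gamma$ of dominant weights. For $a\in\mathsf W\Gamma$, let $p_a\in V(a^+)^*\subset\mathbb C[E]$ be the extremal vector of weight $-a$. It is unique up to a scalar. Up to scalars, $p_ap_b=p_{a+b}$ when $a$ and $b$ lie in the same closed chamber.

Let $\mathfrak a\subset E$ be a closed $\mathsf B$-stable subvariety which is $T$-equivariantly isomorphic to a $T$-module with weights in $\Psi$. We write $S(\mathfrak a)$ for the symmetric algebra of this module.

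**Definition.** $\Lambda(\mathfrak a)$ is the set of weights $a$ such that, for some $k\ge1$, we have $ka\in\mathsf W\Gamma$ and $p_{ka}|_{\mathfrak a}$ is the $k$-th power of a nonzero polynomial.

That polynomial has weight $-a$. Hence every element of $\Lambda(\mathfrak a)$ is a sum of weights of $\mathfrak a$.

**Theorem 2.1.** $\displaystyle\operatorname{ch}S(\mathfrak a)=\sum_{a\in\Lambda(\mathfrak a)}A_a.$

We shall express each coefficient as an Euler characteristic and prove that the higher cohomology vanishes. We need three known results.

Fix a weight $a$ and put $\xi=(-a)^+$. Choose a reduced word $s_{i_1}\cdots s_{i_l}$ of the shortest element sending $\xi$ to $-a$, and let
$$\Sigma=\mathsf P_{i_1}\times_{\mathsf B}\cdots\times_{\mathsf B}\mathsf P_{i_l}/\mathsf B\longrightarrow\mathsf G/\mathsf B$$
be the Bott–Samelson variety. Let $L$ be the line bundle on $\mathsf G/\mathsf B$ whose dual has fibre $\mathbb C\,gv_\xi$ at $g\mathsf B$. We use the same letter for its pullbacks.

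**Proposition B** [BK, Ch. 3]. *$H^0(\Sigma,L)=V_{-a}^*$, and $H^i(\Sigma,L)=0$ for $i>0$.*

**Proposition C** [Te], [HL, Theorem 1.1], [Bo]. *Let $X$ be a smooth irreducible $\mathsf G$-variety, projective over an affine $\mathsf G$-variety. Fix a linearized ample line bundle with $X^{ss}\ne\emptyset$. Then $Q=X^{ss}/\!/\mathsf G$ has rational singularities and is projective over $\operatorname{Spec}\mathbb C[X]^{\mathsf G}$. Moreover $H^i(X,\mathcal O)^{\mathsf G}\cong H^i(Q,\mathcal O)$ for all $i$.*

In the terms of [HL], the sheaf $\mathcal O$ lies in the window $[0,\eta_i)$, because all unstable strata have positive codimension.

We call an irreducible variety *rationally connected* (RC) if it is birational to a smooth projective rationally connected variety.

**Proposition D** [K2, IV.3], [GHS], [K1, Theorem 7.1].

1. *Unirational varieties are RC, and so is the target of a dominant rational map from an RC variety. A smooth projective RC variety has $H^i(\mathcal O)=0$ for $i>0$.*
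2. *If a dominant morphism of irreducible varieties has RC base and RC general fibre, then its source is RC.*
3. *Let $\phi$ be a morphism from a smooth projective variety onto $\mathbb P^1$. If its general fibre is connected and has $H^i(\mathcal O)=0$ for $i>0$, then $R^i\phi_*\mathcal O=0$ for $i>0$.*

For $0\le j\le l$, let $Z_j\subset E\times(\mathsf G/\mathsf B)^{j+1}$ be the set of tuples $(x,F_0,\dots,F_j)$ such that

* $F_0=g\mathsf B$ with $g^{-1}x\in\mathfrak a$;
* $F_{k-1}$ and $F_k$ have the same image in $\mathsf G/\mathsf P_{i_k}$, for $1\le k\le j$.

This is a smooth irreducible rational variety, projective over $E$. Define $\psi_j:Z_j\to E\times\mathsf G/\mathsf B$ by $\psi_j(x,F_0,\dots,F_j)=(x,F_j)$. We write $Z=Z_l=\mathsf G\times_{\mathsf B}(\mathfrak a\times\Sigma)$, and we pull $L$ back to $Z$ through $F_l$.

**Lemma 2.2.** *The coefficient of $A_a$ in $\operatorname{ch}S(\mathfrak a)$ is $\sum_i(-1)^i\dim H^i(Z,L)^{\mathsf G}$.*

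*Proof.* Put $N=\mathbb C[\mathfrak a]\otimes V_{-a}^*$, and let $\mathfrak n$ be the nilradical of the Lie algebra of $\mathsf B$. By Proposition B, $H^i(Z,L)^{\mathsf G}=H^i(\mathsf B,N)$. These groups are computed by the finite dimensional complex $(\bigwedge^\bullet\mathfrak n^*\otimes N)^T$. Its Euler characteristic is the constant term of
$$\operatorname{ch}S(\mathfrak a)\cdot\operatorname{ch}V_{-a}\prod_{\alpha>0}(1-e^\alpha).$$
Now apply (1.1) and Lemma 1.3. ∎

The group $\mathsf B$ has finitely many orbits on $E$ [Br1]. Hence $\mathsf G$ has finitely many orbits on $E\times\mathsf G/\mathsf B$, and the image of $\psi_j$ has a dense orbit $\Omega_j$. Let $Z_j^\circ=\psi_j^{-1}(\Omega_j)$, and let
$$Z_j^\circ\longrightarrow O_j\longrightarrow\Omega_j$$
be the Stein factorization. The variety $O_j$ is irreducible and equivariantly finite over $\Omega_j$, so it is homogeneous. The first map is therefore smooth, with connected projective fibres.

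**Lemma 2.3.** *The fibres of $Z_j^\circ\to O_j$ are RC.*

*Proof.* These fibres are the components of a general fibre of $\psi_j$. For $j=0$ they are points.

For $j>0$, the map $\psi_j$ is obtained by base change from $\bar\psi:Z_{j-1}\to E\times\mathsf G/\mathsf P_{i_j}$. So the two maps have the same general fibres. Such a fibre is smooth, and its intersection with $Z_{j-1}^\circ$ is dense in it.

On $Z_{j-1}^\circ$, the map $\bar\psi$ factors through $O_{j-1}$. The fibres of $Z_{j-1}^\circ\to O_{j-1}$ are RC by induction. The fibres of $O_{j-1}\to E\times\mathsf G/\mathsf P_{i_j}$ are homogeneous under linear algebraic groups, so their components are unirational. The claim follows from Proposition D (2). ∎

**Lemma 2.4.** *$\dim H^0(Z,L)^{\mathsf G}\le1$, and $H^i(Z,L)^{\mathsf G}=0$ for $i>0$.*

*Proof.* Let $X\subset Z\times V(\xi)$ be the total space of $L^{-1}$. It is smooth, rational, and projective over $E\times V(\xi)$. We have
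$$H^i(X,\mathcal O)=\bigoplus_{k\ge0}H^i(Z,L^k).$$
Write $R=\mathbb C[X]^{\mathsf G}=\bigoplus R_k$. On $Z_l^\circ$, the bundle $L^k$ and all its sections are pulled back from the homogeneous space $O_l$. Hence $\dim R_k\le1$. Since $R$ is a normal domain, either $R=\mathbb C$, or $R=\mathbb C[s]$ with $s$ homogeneous of positive degree.

To apply Proposition C we need semistable points. Let $\mathbf V$ be a $\mathsf G$-module containing a closed orbit isomorphic to $\mathsf G$, and put $\mathbb P=\mathbb P(\mathbb C\oplus\mathbf V)$. Every irreducible $\mathsf G$-module occurs in $H^0(\mathbb P,\mathcal O(m))$ for all large $m$. So, if $A$ is a linearized very ample bundle on $X$, some $A\boxtimes\mathcal O(m)$ has a nonzero invariant section. The structure sheaves of $X\times\mathbb P$ and $X$ have the same cohomology. Thus
$$H^i(X,\mathcal O)^{\mathsf G}\cong H^i(Q,\mathcal O),\qquad Q=(X\times\mathbb P)^{ss}/\!/\mathsf G ,$$
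where $Q$ has rational singularities and is projective over $\operatorname{Spec}R$.

If $R=\mathbb C$, then $Q$ is projective and unirational. Its higher cohomology vanishes by Proposition D (1).

Suppose $R=\mathbb C[s]$. For $c\neq0$, the hypersurface $X_c=\{s=c\}$ is a finite étale cover of an open subset of $Z$. Over $Z_l^\circ$ it is the pullback of a finite étale equivariant cover of $O_l$, whose components are homogeneous. By Lemma 2.3 and Proposition D (2), every component of $X_c$ is RC.

Choose a smooth projective variety $\widetilde Q$ with a morphism $\phi:\widetilde Q\to\mathbb P^1$ which restricts, over $\mathbb A^1=\operatorname{Spec}R$, to a resolution of $Q$. The general fibre of $\phi$ is connected, because $H^0(Q,\mathcal O)=R$. It is dominated by a component of $X_c\times\mathbb P$, so it is RC. By Proposition D (1) and (3),
$$H^i(Q,\mathcal O)=H^0(\mathbb A^1,R^i\phi_*\mathcal O)=0\qquad(i>0).\qquad∎$$

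**Lemma 2.5.** *$H^0(Z,L)^{\mathsf G}\ne0$ if and only if $a\in\Lambda(\mathfrak a)$.*

*Proof.* The elements of $R_k$ are the $\mathsf B$-invariant sections of $L^k$ on $\mathfrak a\times\Sigma$. Let $y$ be the $T$-fixed point of the open cell of $\Sigma$. A unipotent subgroup $U'\subset\mathsf B$ acts simply transitively on this cell. Trivialize $L^{-1}$ over the cell by $uy\mapsto uv_{-a}$, for $u\in U'$. In this trivialization, an element $s\in R_k$ has the form
$$s(x,uy)=g_s(u^{-1}x)$$
for a polynomial $g_s$ on $\mathfrak a$. This polynomial determines $s$, and $g_{ss'}=g_sg_{s'}$.

Suppose $0\ne s\in R_1$. The ring $R$ is finite over the image of $\mathbb C[E\times V(\xi)]^{\mathsf G}$. So some power $s^k$, with $k\ge1$, comes from a $\mathsf G$-map $S^kV(\xi)\to\mathbb C[E]$. This map sends $v_{-a}^k$ to a function whose restriction to $\mathfrak a$ is $g_s^k\neq0$. Now $v_{-a}^k$ is an extremal vector of the Cartan component $V(k\xi)$. Hence $ka\in\mathsf W\Gamma$ and, up to a scalar, $p_{ka}|_{\mathfrak a}=g_s^k$.

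Conversely, suppose $p_{ka}|_{\mathfrak a}=g^k\ne0$. The inclusion $V(k\xi)\subset\mathbb C[E]$ gives $s'\in R_k$ with $g_{s'}=g^k$. Then $g(u^{-1}x)$ defines a rational section $s$ of $L$ on $\mathfrak a\times\Sigma$ with $s^k=s'$. It is regular because $\mathfrak a\times\Sigma$ is normal, and it is invariant because $\mathsf B$ is connected. ∎

Theorem 2.1 follows from Lemmas 2.2, 2.4 and 2.5.

*Remark.* In our applications $\Gamma$ is freely generated by weights $\varpi_1,\dots,\varpi_r$. Moreover $2a\in\mathsf W\Gamma$ for every $a\in\Lambda(\mathfrak a)$. We may then take $k=2$ in the definition, since $p_{2a}^k$ and $p_{ka}^2$ are proportional. If $2a=w\sum n_j\varpi_j$, then $p_{2a}=\prod p_{w\varpi_j}^{n_j}$.

Thus, in each chamber, $\Lambda(\mathfrak a)$ is defined by the vanishing of some of the $n_j$ and by linear congruences modulo $2$. These conditions are read off by factoring the finitely many polynomials $p_{w\varpi_j}|_{\mathfrak a}$.

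## §3 The $K$-spectrum of the discrete series

From now on $\nu=\lambda-\rho_\lambda+\langle\mathfrak v\rangle$. For $\mathsf G=K$, Blattner's formula (1) reads
$$[\pi_\lambda:V(\mu)]=[e^\nu\operatorname{ch}S(\mathfrak v):\mu].\tag{3.1}$$

Assume first that the pair $(\mathfrak g,\mathfrak k)$ is Hermitian, so that $\mathfrak p=\mathfrak p^+\oplus\mathfrak p^-$. The subspaces $\mathfrak a^\pm=\mathfrak v\cap\mathfrak p^\pm$ are $B_K$-stable, and $\mathfrak v=\mathfrak a^+\oplus\mathfrak a^-$. In the parametrization of [CMP], $\mathfrak a^+$ is the abelian ideal $\mathfrak i_z$, and $\mathfrak a^-$ is its orthogonal in $\mathfrak p^-$.

By Schmid's theorem [S], $E=\mathfrak p^\pm$ is a spherical $K$-variety. Its monoid $\Gamma$ is freely generated by the sums $\gamma_1+\dots+\gamma_j$, where $\gamma_1,\dots,\gamma_r$ is the cascade of strongly orthogonal roots starting from the highest weight of $E$.

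Let $a\in\Lambda(\mathfrak a^\pm)$. Then $a^+=\sum c_i\gamma_i$ lies in the root lattice of $\mathfrak g$, so $2c_i=(a^+,\gamma_i^\vee)$ is an integer. Hence the preceding Remark applies, and
$$\Lambda^\pm:=\Lambda(\mathfrak a^\pm)=\{a\mid 2a\in W_K\Gamma\ \text{ and }\ p_{2a}|_{\mathfrak a^\pm}\text{ is a nonzero square}\}.$$

**Theorem 3.1.** *Let $(\mathfrak g,\mathfrak k)$ be Hermitian, and let $\pi_\lambda$ be any discrete series. For every $K$-dominant weight $\mu$, the multiplicity $[\pi_\lambda:V(\mu)]$ is the number of triples $(\kappa,\sigma,\eta)$, where $\kappa$ is a $K$-dominant weight, $\sigma\in\mathcal P(\nu)$, and $\eta$ is an LS path for $K$, such that*

1. *$\kappa+\sigma*\eta$ is dominant and ends at $\mu$;*
2. *$\ell(\kappa,\sigma)\in\Lambda^+$;*
3. *$r(\sigma,\eta)\in\Lambda^-$.*

*Proof.* We have $\nu=(\lambda-\rho_\lambda)+\langle\mathfrak a^+\rangle+\langle\mathfrak a^-\rangle$. The first summand is $K$-dominant because $\lambda$ is regular and integral. The other two are $K$-dominant because they are the weights of the $B_K$-stable lines $\bigwedge^{\rm top}\mathfrak a^\pm\subset\bigwedge\mathfrak p$.

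Suppose $(\nu,\alpha_i)=0$ for a simple root $\alpha_i$ of $K$. Then $(\langle\mathfrak a^-\rangle,\alpha_i)=0$. So the line $\bigwedge^{\rm top}\mathfrak a^-$ is $\mathsf P_i$-stable, and hence so is $\mathfrak a^-$. A representative of $s_i$ sends $p_b$ to a multiple of $p_{s_ib}$. Therefore $\Lambda^-$ is $s_i$-stable.

The centre of $K$ distinguishes the degrees in $S(\mathfrak a^-)$. So Theorem 2.1 gives
$$\operatorname{ch}S^e(\mathfrak a^-)=\sum_{b\in\Lambda_e^-}A_b,$$
where the $\Lambda_e^-$ are finite sets which partition $\Lambda^-$ and have the same stability property. By (3.1), and by Theorem 2.1 for $\mathfrak a^+$,
$$[\pi_\lambda:V(\mu)]=\sum_{a\in\Lambda^+}\ \sum_{e\ge0}\Big[e^\nu A_a\sum_{b\in\Lambda_e^-}A_b:\mu\Big].$$
Only finitely many terms are nonzero, since the roots of $B_\lambda$ lie in an open half space. Apply Proposition 1.4 to each term. ∎

*Remark.* The proof works separately for each summand $S^d(\mathfrak a^+)\otimes S^e(\mathfrak a^-)$, so the rule also computes the bigraded multiplicities. It uses only that $\mathfrak a^\pm$ are $B_K$-stable and that $\nu-\langle\mathfrak a^+\rangle-\langle\mathfrak a^-\rangle$ is dominant. It therefore applies as well to the generalized Blattner formula for the Vogan–Zuckerman modules $A_{\mathfrak q}(\lambda)$ [VZ], with $\mathfrak a^\pm=\mathfrak u\cap\mathfrak p^\pm$.

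We now describe $\Lambda^+$ for the three families in which $\mathfrak p^+$ is a space of matrices. The set $\Lambda^-$ is obtained by replacing $\lambda$ with $-\lambda$ and $a$ with $-a$.

* For $SU(p,q)$, order the indices by decreasing $\lambda_i$. Mark $i$ with $+$ if $i\le p$, and with $-$ otherwise. Write $a=\sum_{i\le p}a_i\varepsilon_i-\sum_{i>p}a_i\varepsilon_i$.
* For $SO^*(2n)$ and $Sp(2n,\mathbb R)$, order the indices by decreasing $|\lambda_i|$. Mark $i$ with $+$ if $\lambda_i\geq0$, and with $-$ otherwise. Write $a=\sum a_i\varepsilon_i$.

In each case $\mathfrak a^+$ consists of the rectangular, skew or symmetric matrices in which the entry $z_{ij}$ may be nonzero only if the earlier of $i,j$ is marked $+$.

Call a set $S$ of indices *admissible* if each of its initial segments has at least as many signs $+$ as signs $-$. Its *core* $S^\circ$ is what remains after deleting the longest initial segment with equally many of each sign. Put $S_k=\{i\mid a_i\ge k\}$ for $k\ge1$.

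**Proposition 3.2.** *$\Lambda^+$ consists of the weights $a$ with all $a_i\in\mathbb N$ such that every $S_k$ is admissible and*

1. *for $SU(p,q)$, every $S_k^\circ$ is empty;*
2. *for $SO^*(2n)$, every $|S_k|$ is even;*
3. *for $Sp(2n,\mathbb R)$, each nonempty set occurs an even number of times in the list $S_1^\circ,S_2^\circ,\dots$.*

*Proof.* An element of $\Lambda^+$ is a sum of roots of $\mathfrak a^+$, so we may assume $a_i\in\mathbb N$.

In case (1), $2a\in W_K\Gamma$ means that each $S_k$ has equally many signs of each kind. In case (2) it means that each $|S_k|$ is even. In these two cases $p_{2a}$ is the square of the product of the minors, respectively the Pfaffians, indexed by the $S_k$. In case (3) the condition $2a\in W_K\Gamma$ always holds, and $p_{2a}=\prod_k d_{S_k}$, where $d_S$ is the principal minor on $S$.

A line of the matrix marked $-$ has nonzero entries only at earlier indices marked $+$. Hence the minor or Pfaffian on $S$ vanishes on $\mathfrak a^+$ if $S$ is not admissible. If $S$ is admissible, match each $-$ with an earlier $+$. Pair the remaining indices with each other in case (2), and with themselves in case (3). This gives a point of $\mathfrak a^+$ where the minor or Pfaffian is nonzero, and proves (1) and (2).

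In case (3), Laplace expansion gives, for admissible $S$,
$$d_S=\pm f^2\,d_{S^\circ}\quad\text{on }\mathfrak a^+,\tag{3.2}$$
where every variable occurring in $f$ has an index marked $-$. Distinct cores give minors of distinct weights. So it suffices to show that $d_C$ is irreducible for a nonempty core $C$.

Let $c$ be the first index of $C$. It is marked $+$, and $C'=C\setminus\{c\}$ is admissible. The polynomial $d_C$ has degree one in $z_{cc}$, with coefficient $d_{C'}$. In any factorization of $d_C$, one factor $g$ does not involve $z_{cc}$. This factor divides $d_{C'}$, so it involves no variable $z_{ci}$. It therefore also divides the coefficient $-d_{C'\setminus\{i\}}$ of $z_{ci}^2$, for each $i\in C'$.

If $i$ is marked $-$, or lies in the core of $C'$, then $C'\setminus\{i\}$ is admissible. In that case $d_{C'\setminus\{i\}}\neq0$, and $g$ involves no variable with index $i$. By (3.2), every variable of $d_{C'}$ has an index of one of these two kinds. Hence $g$ is constant. ∎

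As a first example, take $Sp(6,\mathbb R)$ with $\lambda_1>-\lambda_3>\lambda_2>0$. The roots of $\mathfrak a^+$ are $2\varepsilon_1$, $\varepsilon_1+\varepsilon_2$, $2\varepsilon_2$ and $\varepsilon_1+\varepsilon_3$. We get
$$\operatorname{ch}\mathfrak a^+=A_{(2,0,0)}+A_{(0,2,0)}+A_{(1,0,1)}.$$
The weight $(1,0,1)$ is not in $W_K\Gamma$. It occurs because $d_{\{1,3\}}=-z_{13}^2$ on $\mathfrak a^+$.

As a second example, take $SU(2,2)$ with all simple roots noncompact and $\lambda=\rho_\lambda$. Record weights by their restrictions to $SL_2\times SL_2$. Then $\nu=(2,2)$, and $\mathfrak a^+$ has weights $(1,1)$, $(1,-1)$, $(-1,1)$. In bidegree $(4,0)$, Blattner's formula has thirteen positive and two negative terms. The relevant elements of $\Lambda^+$ are $(0,0)$ and, for $n=2,4$, the weights $(n,n)$, $(-n,n)$, $(n,-n)$. Theorem 3.1 directly produces the eleven surviving $K$-types:
$$(2,2),\qquad (n+2,n+2),\quad (n,n+2),\quad (n-2,n+2),\quad (n+2,n),\quad (n+2,n-2)\qquad(n=2,4).$$

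We now drop the Hermitian assumption and apply §2 in a different way. Take $\mathsf G=G$, $\mathsf B=B_\lambda$, and the affine spherical variety $E=G/K$.

The $B_\lambda$-orbit of the base point is an orbit of the unipotent radical of $B_\lambda$, so it is closed. The map $x\mapsto\exp(x)K$ identifies it $T$-equivariantly with $\mathfrak v$. Denote the corresponding set of weights by $\Lambda_\lambda$; it depends only on the chamber of $\lambda$.

Explicitly, the restriction of $p_a$ to $\mathfrak v$ is the coordinate of weight $a$ of $\exp(x)v_K$, where $v_K$ spans $V(a^+)^K$. By the Cartan–Helgason theorem [He, Ch. V, §4], $\Gamma$ is free, and it contains the double of every dominant weight which has a positive multiple in $\Gamma$. So the Remark at the end of §2 applies again. Theorem 2.1 gives
$$\operatorname{ch}S(\mathfrak v)=\sum_{a\in\Lambda_\lambda}A_a,\tag{3.3}$$
where the atoms are now those of $G$.

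**Theorem 3.3.** *Let $\mathfrak g$ be arbitrary and let $\pi_\lambda$ be compatible. Let $I$ be the set of compact simple roots of $B_\lambda$. For every $K$-dominant weight $\mu$, the multiplicity $[\pi_\lambda:V(\mu)]$ is the number of LS paths $\eta$ for $G$ such that $\operatorname{in}(\eta)\in\Lambda_\lambda$, and $\nu+\eta$ is $I$-dominant and ends at $\mu$.*

*Proof.* By (2), the multiplicity is $[e^\nu\operatorname{ch}S(\mathfrak v):\mu]_I$. Expand by (3.3) and apply Lemma 1.2 to each atom. ∎

The same expansion solves a branching problem. Positive rules are known for Levi subgroups [Li1] and for classical pairs (see [Kw]). We know of no earlier uniform positive rule covering pairs such as $E_8\supset D_8$.

**Theorem 3.4.** *Let $\mu$ be $K$-dominant, and choose $\lambda$ so that $\mu$ is dominant for $B_\lambda$. Let $\xi$ be dominant for $B_\lambda$. The multiplicity of the $K$-module $V_K(\mu)$ in the $G$-module $V_G(\xi)$ is the number of LS paths $\eta$ for $G$ such that $\operatorname{in}(\eta)\in\Lambda_\lambda$, and $\mu+\eta$ is dominant for $B_\lambda$ and ends at $\xi$.*

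*Proof.* A suitable chamber exists: move $\mu$ slightly in a generic $K$-dominant direction.

The multiplicity is $\dim(V_K(\mu)\otimes V_G(\xi)^*)^K$. This is the constant term of $e^\mu\operatorname{ch}V_G(\xi)^*\prod(1-e^\alpha)$, where the product is over the positive roots of $K$. That product equals $\operatorname{ch}S(\mathfrak v)$ times the same product over all the roots of $B_\lambda$. By (1.1), the multiplicity is therefore $[e^\mu\operatorname{ch}S(\mathfrak v):\xi]$, computed for $G$. Conclude by (3.3) and Lemma 1.2. ∎

*Remark.* Formula (3.3) holds for every discrete series of every group. It does not settle the non-compatible, non-Hermitian case. Lemma 1.2 performs cancellations only along simple roots of $B_\lambda$, whereas (3.1) requires them along all simple roots of $K$.
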